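\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{uthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{urem}{Remark}
\newtheorem*{uexm}{Example}
\newtheorem*{unotn}{Notation}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\E}{\mathbf E}
\newcommand{\Ss}{\mathbf S}
\newcommand{\Dd}{\mathbf D}
\newcommand{\M}{\mathscr M}
\newcommand{\U}{\mathscr U}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\hp}{\tfrac{\pi}{2}}
\newcommand{\abs}[1]{\lvert #1\rvert}
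\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cone}{/\!\!/}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Spaces of curves with constrained curvature via convexity]
{Homotopy type of spaces of plane curves with constrained curvature via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the plane curves with curvature in $(-1,1)$, with prescribed endpoints
and end directions, and with total turning less than $\pi$ in absolute value.
Saldanha and Z\"uhlke showed that they form a space homeomorphic to Hilbert space
or to its product with a sphere, whose dimension can be read off from a
configuration of circles. We give a short proof of their theorem which assumes no
earlier result on spaces of curves. The speed of the curves is eliminated by
convexity, and the spheres arise as spaces of nonzero polynomials of bounded
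degree.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Fix an integer $r\geq 2$ and a pair $Q=(q,z)\in\C\times\Ss^1$ with $z\neq -1$.
Write $z=e^{i\theta_1}$, where $\abs{\theta_1}<\pi$. Let $\M(Q)$ be the space,
with the $C^r$ topology, of regular $C^r$ curves $\ga\colon[0,1]\to\C$ having the
following properties:
\begin{enumerate}
\item[(i)] $\ga(0)=0$ and $\ga(1)=q$;
\item[(ii)] $\dot\ga$ has a continuous argument $\theta$ with $\theta(0)=0$ and
$\theta(1)=\theta_1$;
\item[(iii)] The curvature of $\ga$ takes its values in $(-1,1)$.
\end{enumerate}
We write $\E$ for the separable Hilbert space and $C_\rho(a)$ for the circle with
center $a$ and radius $\rho$. The symbols $\approx$ and $\simeq$ stand for
homeomorphism and homotopy equivalence. Our purpose is to give a simple proof of
the main theorem of \cite{SZ2}.

\begin{uthm}[Saldanha--Z\"uhlke]
Suppose that $\Im z\geq 0$. For $j\geq 0$, let $G_j$ be the open region which
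meets the ray from $0$ through $1+z$ and is bounded by the three circles
\[
\begin{cases}
C_{4k+4}(iz-i)\text{ and }C_{4k+2}(\pm(i+iz)) & \text{if } j=2k;\\
C_{4k+4}(i-iz)\text{ and }C_{4k+6}(\pm(i+iz)) & \text{if } j=2k+1.
\end{cases}
\]
\begin{enumerate}
\item[(a)] If $q\in G_j$, then $\M(Q)\approx\E\times\Ss^j$.
\item[(b)] If $q$ belongs to none of the closures $\overline{G_j}$, then
$\M(Q)\approx\E$.
\item[(c)] If $q\in\partial G_j$ for some $j$, then
$\M(Q)\approx\M\big((q-\de(1+z),z)\big)$ for all small $\de>0$.
\end{enumerate}
For $\Im z<0$ the same holds with the centers $iz-i$ and $i-iz$ interchanged.
\end{uthm}

\begin{urem}
The last sentence follows from the rest by complex conjugation. The interchange is
left implicit in \cite{SZ2}, whose statement refers to a figure in which
$\Im z>0$.
\end{urem}

\begin{uexm}
Let $z=1$ and let $q$ move along the positive real axis. Then $\M(Q)$ has the
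homotopy type of $\Ss^0$, $\Ss^1$, $\Ss^2$, $\Ss^3$ for $q$ in $(0,4]$,
$(4,4\sqrt2]$, $(4\sqrt2,8]$, $(8,4\sqrt6]$, respectively.
\end{uexm}

We use the following terms from \cite{SZ1,SZ2}, except that strings of length $1$
are allowed here.

\begin{defn}[amplitude, condensed, diffuse, sign string]
For a continuous $\theta\colon[0,1]\to\R$, set $m=m(\theta)=\min\theta$ and
$M=M(\theta)=\max\theta$. The \emph{amplitude} of $\theta$ is $\om=M-m$. The
function $\theta$, and any curve whose velocity has argument $\theta$, is
\emph{condensed} if $\om<\pi$ and \emph{diffuse} if $\om>\pi$. A \emph{sign
string} $\sig$ of length $\abs\sig=n\geq1$ is an alternating sequence
$\sig(1),\dots,\sig(n)$ of signs $\pm1$.
\end{defn}

\subsection*{Outline of the proof}
Write $\dot\ga=ve^{i\theta}$. The constraints on the curvature and the endpoint
become $v>\abs{\dot\theta}$ and $\int ve^{i\theta}=q$. Both are convex in the speed
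$v$, which can therefore be forgotten. What remains is an explicit open set $\Om$
of real functions $\theta$.

Apart from a negligible subset, $\Om$ is the union of its diffuse part and a
thickening of its condensed part. The diffuse part is contractible, and so is the
space of condensed curves when it is nonempty. In that case $\M(Q)$ is homotopy
equivalent to the suspension of the overlap.

A function lies in the overlap if, for some angle $\vphi$, it goes below
$\vphi-\hp$ at some time $s$ and above $\vphi+\hp$ at some time $t$, and the total
variation of $\sin(\theta-\vphi)$ is less than $\gen{q,e^{i\vphi}}$. Since total
variation is convex, fixing $s$ and $t$ yields a good cover of the space of such
pairs $(\theta,\vphi)$. The bound on the variation only limits how often $\theta$
can alternate between the two levels, just as a bound on the degree limits the
sign changes of a polynomial. Hence the sets $\{p:p(s)<0<p(t)\}$ in a suitable
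space of polynomials have the same nerve. Up to homotopy, their union is a
punctured vector space or a half-space.

\subsection*{Outline of the sections}
The general topological facts that we need are listed in \S\ref{S:prelim}. In
\S\ref{S:regions} the regions $G_j$ are described by means of sign strings. The
speed is eliminated in \S\ref{S:speed}, the condensed curves are treated in
\S\ref{S:condensed}, and the overlap in \S\ref{S:overlap}. The theorem is deduced
in \S\ref{S:final}.

\subsection*{Related work}
The study of these spaces goes back to Dubins \cite{Dub1,Dub2}. Their components
were found by Saldanha and Z\"uhlke \cite{SZ1}; see also Ayala and Rubinstein
\cite{AR} for curvature in a closed interval. The only earlier proof of the
theorem that we know of is the original one \cite{SZ2}. It relies on the main
results of \cite{SZ1} and proceeds through quasicritical curves, stretching,
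quasifibrations and a degree computation. None of these is needed here. That paper
also constructs explicit homotopy equivalences with spheres, which are not part of
the theorem and which we do not discuss.

Several ideas are taken from \cite{SZ1,SZ2}: the division of curves by amplitude,
the treatment of condensed curves as graphs, the link between sign strings and
circles, the auxiliary angle $\vphi$, and the comparison of two good covers.
Lemma~\ref{L:diffuse} and Proposition~\ref{P:condensed} are versions of Theorems
4.19 and 3.3 and Proposition 3.17 of \cite{SZ1}, with shorter proofs. Reaching a
given endpoint by adjusting the speed along a fixed tangent indicatrix is the basic
device of convex integration \cite[\S2.4]{Gro}; compare \cite{GR} for curves of
constant curvature. The nerve in \S\ref{S:overlap} is related to the complexes of
sign vectors with few sign changes, whose topology was determined by Klee and Novik
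\cite{KN} and, in projective form, by Machacek \cite{Mac}. The realization of such
sign vectors by polynomials is classical.

\section{Topological preliminaries}\label{S:prelim}

All Banach manifolds are assumed to be separable and metrizable. An indexed open
cover is \emph{good} if every finite intersection of its members is empty or
contractible. We quote four standard results.
\begin{enumerate}
\item[(T1)] A weak homotopy equivalence between Banach manifolds is a homotopy
equivalence \cite[Theorem~15]{Pal}.
\item[(T2)] If $\iota\colon V'\to V$ is a continuous linear map of Banach spaces
with dense image and $O\subset V$ is open, then $\iota\colon\iota^{-1}(O)\to O$ is
a homotopy equivalence \cite[Theorem~16]{Pal}.
\item[(T3)] Homotopy equivalent infinite-dimensional Banach manifolds are
homeomorphic \cite{Hen}; see also \cite[Lemma~1.7\,(b)]{SZ1}.
\item[(T4)] A paracompact space is homotopy equivalent to the nerve of any good
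cover \cite[Corollary~4G.3]{Hat}.
\end{enumerate}
Recall also that an inclusion $Z\subset X$ is a weak homotopy equivalence if every
map $(\Dd^k,\partial\Dd^k)\to(X,Z)$, $k\geq0$, can be deformed through maps of
pairs to a map into $Z$.

Let $X\cone Z$ denote the mapping cone of an inclusion $Z\subset X$, and $\Sigma Z$
the unreduced suspension of $Z$, with $\Sigma\emptyset=\Ss^0$. Then
$X\cone Z\simeq X$ if $Z$ is contractible, and $X\cone Z\simeq\Sigma Z$ if $X$ is
contractible. A map of pairs which is a homotopy equivalence on both terms induces
a homotopy equivalence of mapping cones. Finally, a metrizable space covered by two
open sets $U$, $V$ is equivalent to the double mapping cylinder of
$U\leftarrow U\cap V\to V$ \cite[Proposition~4G.2]{Hat}, so that
\begin{equation}\label{E:excision}
(U\cup V)\cone U\simeq V\cone(U\cap V).
\end{equation}

\begin{lem}\label{L:convex}
Let $Z$ be metrizable, $V$ a normed space, and $X\subset Z\times V$ a subset whose
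fibers over $Z$ are convex. Suppose that $X$ is open or, more generally, that the
projection of $X$ onto its image in $Z$ has local sections. Then this projection
has a global section and is a homotopy equivalence onto its image.
\end{lem}

\begin{proof}
A partition of unity combines local sections into a global one. The straight-line
homotopy in each fiber retracts $X$ onto it.
\end{proof}

\section{Regions of the plane determined by sign strings}\label{S:regions}

\begin{unotn}
From now on $z=e^{2i\al}$ with $0\leq\al<\hp$, and $\M=\M(Q)$. We rotate the plane
through $-\al$, keeping the names $q$ and $G_j$. The arguments of our curves then
run from $-\al$ to $\al$, and $1+z$ becomes a positive real number. Set
\[
\be=\hp-\al,\qquad R=(-\be,\be),\qquad \vphi_\pm=\vphi\pm\hp\quad(\vphi\in\R).
\]
Thus $\vphi\in R$ if and only if $\vphi_-<-\al$ and $\al<\vphi_+$. The Euclidean
inner product on $\C$ is written $\gen{\cdot,\cdot}$.
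\end{unotn}

\begin{defn}[admissible string]
For a sign string $\sig$ of length $n$, let
\[
c_\sig=i\big(\sig(1)e^{-i\al}+\sig(n)e^{i\al}\big),\qquad
f_\sig(\vphi)=\gen{q-c_\sig,e^{i\vphi}}-2n,\qquad
J_\sig=\{\vphi\in R: f_\sig(\vphi)>0\}.
\]
We call $\sig$ \emph{admissible} (for $q$) if $J_\sig\neq\emptyset$. For $n\geq1$,
let $T_n$ be the set of all $q$ for which both strings of length $n$ are admissible
and neither string of length $n+1$ is.
\end{defn}

The points $c_\sig$ are the centers in the theorem, after the rotation. They are
the vertices
\[
c_{-+}=-2\sin\al,\qquad c_{+-}=2\sin\al,\qquad c_{\pm}=\pm2i\cos\al
\]
of a (possibly degenerate) rhombus of side $2$, and they correspond to $iz-i$,
$i-iz$ and $\pm(i+iz)$, respectively.

\begin{rem}\label{R:interval}
If $\Phi\colon\C\to\R$ is concave and positively homogeneous, then $\{\Phi>0\}$ is
a convex cone. Since $R$ is open and has length at most $\pi$, the set
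$\{\vphi\in R:\Phi(e^{i\vphi})>0\}$ is an interval. Taking
$\Phi(\xi)=\gen{q-c_\sig,\xi}-2n\abs\xi$, we see that $J_\sig$ is an interval.
\end{rem}

\begin{lem}\label{L:regions}\leavevmode
\begin{enumerate}
\item[(a)] Only finitely many strings are admissible, and any string shorter than
an admissible one is admissible.
\item[(b)] For all small $\de>0$, the same strings are admissible for $q$ and for
$q-\de$.
\item[(c)] $G_{n-1}\subset T_n\subset\overline{G_{n-1}}$ for every $n\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
A string $\sig$ is admissible if and only if $d(q-c_\sig)>2\abs\sig$, where
\[
d(w)=\max_{\abs\vphi\leq\be}\gen{w,e^{i\vphi}}
=\max_{0\leq\vphi\leq\be}\big(\Re w\cos\vphi+\abs{\Im w}\sin\vphi\big).
\]
The function $d$ is $1$-Lipschitz, and $\abs{c_\sig-c_{\sig'}}=2$ when the lengths
of $\sig$ and $\sig'$ differ by $1$. This gives (a). Since $d$ is continuous and
nondecreasing in $\Re w$, part (b) follows.

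Both $T_n$ and $G_{n-1}$ are symmetric about the real axis, so in (c) we may assume
that $\Im q\geq0$. As $d$ is nondecreasing in $\Re w$ and in $\abs{\Im w}$, if a
string beginning with $+$ is admissible, then so is its opposite. Let $\tau$ be the
string of length $n$ beginning with $+$, and $\tau'$ the string of length $n+1$
beginning with $-$. They end with the same sign, so $c_\tau-c_{\tau'}=2e^{i\be}$.
Writing $w=q-c_\tau$, we find that $q\in T_n$ if and only if
\begin{equation}\label{E:region1}
d(w)>2n\quad\text{and}\quad d(w+2e^{i\be})\leq2n+2.
\end{equation}
We claim that this is equivalent to
\begin{equation}\label{E:region2}
\abs{\arg w}\leq\be,\qquad\abs w>2n\quad\text{and}\quad
\abs{w+2e^{i\be}}\leq2n+2.
\end{equation}
On the convex sector $\abs{\arg}\leq\be$ the function $d$ is the absolute value.
Hence we need only show that \eqref{E:region1} places $w$ in this sector. Let
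$\vphi\in[-\be,\be]$ maximize $\gen{w,e^{i\vphi}}$, and write
$w=(d(w)+ib)e^{i\vphi}$; here $b$ is the derivative of $\gen{w,e^{i\vphi}}$ at
$\vphi$. By \eqref{E:region1}, $\gen{w,e^{i\be}}\leq2n<d(w)$, so $\vphi\neq\be$. If
$\vphi=-\be$, then $b\leq0$ and
\[
\Im w\leq-d(w)\sin\be<-2\cos\al\leq-\Im c_\tau,
\]
contrary to $\Im q\geq0$. So the maximum is interior and $b=0$, which proves the
claim.

The circles $C_{2n}(c_\tau)$ and $C_{2n+2}(c_{\tau'})$ are internally tangent at
$c_\tau+2ne^{i\be}$ and enclose a crescent. Conditions \eqref{E:region2} describe
the part of the crescent swept out as $\arg w$ decreases from $\be$, at the point
of tangency, to $-\be$, where by the last estimate the crescent lies below the real
axis. Thus the upper half of $T_n$ is the horn of the crescent running clockwise
from the point of tangency to the positive real axis, with the outer arc included
and the inner one excluded. One of the two circles has a real center. The horn and
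its mirror image therefore form a region bounded by three circles, namely those
which define $G_{n-1}$.
\end{proof}

\section{Elimination of the speed}\label{S:speed}

\subsection*{From curves to arguments}
The curvature of a curve with $\dot\ga=ve^{i\theta}$ is $\dot\theta/v$. We may thus
identify $\M$ with the space of pairs $(\theta,v)$ of $C^{r-1}$ functions on
$[0,1]$ such that
\[
\theta(0)=-\al,\qquad\theta(1)=\al,\qquad v>\abs{\dot\theta},\qquad
\int_0^1ve^{i\theta}=q.
\]
The derivative of the integral in the direction $(\eta,h)$ is
$\int(h+iv\eta)e^{i\theta}$, which takes every complex value. Hence $\M$ is an
infinite-dimensional Banach manifold. Let $\U\subset\M$ be the open set of
condensed curves, $\M^*\subset\M$ the open set where $\theta$ is not constant, and
$\U^*=\U\cap\M^*$. Note that $\M=\U\cup\M^*$.

\begin{defn}[$\Theta$, $F$, $\Om$]
Let $\Theta$ be the affine Banach space of absolutely continuous functions
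$\theta\colon[0,1]\to\R$ with $\theta(0)=-\al$ and $\theta(1)=\al$, with the
distance $\int\abs{\dot\theta-\dot\eta}$. Let $\theta_0\in\Theta$ be the affine
function. For $\theta\in\Theta$ and $\vphi\in\R$, set
\[
\Delta(\theta)=q-\int_0^1\abs{\dot\theta}e^{i\theta},\qquad
F(\theta,\vphi)=\gen{q,e^{i\vphi}}-\int_0^1\abs{\dot\theta}\,
\abs{\cos(\theta-\vphi)}.
\]
Let $\Om$ be the open set of all $\theta\in\Theta$ which are diffuse or satisfy
\begin{equation}\label{E:Omega}
F(\theta,M-\hp)>0\quad\text{and}\quad F(\theta,m+\hp)>0.
\end{equation}
The open sets of condensed and of diffuse elements of $\Om$ are denoted by $\Om_c$
and $\Om_d$.
\end{defn}

If $\om\leq\pi$, then $\cos(\theta-\vphi)\geq0$ for the two angles $\vphi$ in
\eqref{E:Omega}, so that $F(\theta,\vphi)=\gen{\Delta(\theta),e^{i\vphi}}$ for
both. In this case \eqref{E:Omega} says that
\begin{equation}\label{E:sector}
\Delta(\theta)\text{ is nonzero and has an argument in }(m,M).
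\end{equation}
In particular, $\Om$ contains no constant function.

\begin{prop}\label{P:speed}
A function $\theta\in\Theta$ of class $C^{r-1}$ is the argument of a curve in
$\M^*$ if and only if $\theta\in\Om$. The maps $\M^*\to\Om$ and $\U^*\to\Om_c$
given by $(\theta,v)\mapsto\theta$ are homotopy equivalences.
\end{prop}

\begin{proof}
Let $\theta$ be nonconstant and of class $C^{r-1}$. The linear map
$L_\theta\colon v\mapsto\int ve^{i\theta}$ from $C^{r-1}[0,1]$ to $\C$ is
surjective. It therefore takes $\{v>\abs{\dot\theta}\}$ to an open convex set. The
closure of this set is $\int\abs{\dot\theta}e^{i\theta}+\Gamma$, where $\Gamma$ is
the closed convex cone generated by the $e^{i\psi}$ with $m\leq\psi\leq M$. Indeed,
$v-\abs{\dot\theta}$ is positive, and it can be made uniformly close to any
nonnegative continuous function. An open convex set is the interior of its closure.
So a suitable speed $v$ exists if and only if $\Delta(\theta)$ is interior to
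$\Gamma$. This always holds when $\om>\pi$, and it amounts to \eqref{E:sector} when
$\om\leq\pi$.

Now give the $C^{r-1}$ elements of $\Om$ the $C^{r-1}$ topology. The projection of
$\M^*$ onto this space has convex fibers. It also has local sections. To see this,
given $(\theta,v)\in\M^*$, choose a plane $\Pi\subset C^{r-1}[0,1]$ on which
$L_\theta$ is bijective, and assign to $\eta$ near $\theta$ the speed
$v+(L_\eta|_\Pi)^{-1}(q-L_\eta v)$. By Lemma~\ref{L:convex} and (T2),
$\M^*\to\Om$ is a homotopy equivalence. The same argument applies over $\Om_c$.
\end{proof}

\begin{lem}\label{L:diffuse}
The space $\Om_d$ is contractible.
\end{lem}

\begin{proof}
Along any ray in $\Theta$ issuing from $\theta_0$, the amplitude is convex,
unbounded and initially less than $\pi$. So $\Om_d=\{\om>\pi\}$ meets each ray in a
half-line. By Lemma~\ref{L:convex}, $\Om_d$ is homotopy equivalent to the unit
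sphere of an infinite-dimensional Banach space, which is contractible.
\end{proof}

Functions having an extremum at an endpoint may be discarded.

\begin{lem}\label{L:endpoints}
For $O\subset\Theta$ open, let
$O^\circ=\{\theta\in O:m<-\al\text{ and }M>\al\}$. The inclusion $O^\circ\to O$ is
a homotopy equivalence.
\end{lem}

\begin{proof}
Consider a map $(\Dd^k,\partial\Dd^k)\to(O,O^\circ)$. By compactness, there exists
$\eps>0$ such that it remains a map of these pairs after any translation of norm at
most $4\eps$. Choose $\de\in(0,\frac12)$ so that $\theta(\de)<-\al+\eps$ and
$\theta(1-\de)>\al-\eps$ for every $\theta$ in its image. Let $g$ be the piecewise
affine function with values $0,-\eps,\eps,0$ at $0,\de,1-\de,1$. Its norm is
$4\eps$, and translation by $\la g$ $(0\leq\la\leq1)$ deforms the map into
$O^\circ$. Now apply (T1).
\end{proof}

\subsection*{Total variation}
Let $S(x)=\int_0^x\abs{\cos y}\,dy$. This is an odd increasing homeomorphism of
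$\R$ which agrees with the sine on $[-\hp,\hp]$, and
\begin{equation}\label{E:varF}
F(\theta,\vphi)=\gen{q,e^{i\vphi}}-\operatorname{Var}S(\theta-\vphi),
\end{equation}
where $\operatorname{Var}$ denotes total variation. If $\abs\vphi\leq\be$, the end
values of $S(\theta-\vphi)$ are
\[
a_0=\sin(-\al-\vphi)\quad\text{and}\quad a_1=\sin(\al-\vphi).
\]
For a string $\sig$ of length $n$ we have
$\gen{c_\sig,e^{i\vphi}}=-\sig(1)a_0-\sig(n)a_1$, and therefore
\begin{equation}\label{E:varf}
f_\sig(\vphi)=\gen{q,e^{i\vphi}}-
\operatorname{Var}\big(a_0,\sig(1),\dots,\sig(n),a_1\big)\qquad
(\abs\vphi\leq\be).
\end{equation}
Here the variation of a finite sequence is the sum of the distances between
consecutive terms.

\section{Condensed curves}\label{S:condensed}

In this section $I$ denotes an open interval of length at most $\pi$, and $\U_I$
the open set of curves in $\M$ whose argument takes values in $I$. These sets
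cover $\U$.

\begin{lem}\label{L:graphs}
Each $\U_I$ is empty or contractible.
\end{lem}

\begin{proof}
Assume that $\U_I\neq\emptyset$. Let $\vphi$ be the midpoint of $I$, and write
$q=(\ell+ih)e^{i\vphi}$. A curve in $\U_I$ is the graph of a function on
$[0,\ell]$ over the axis $e^{i\vphi}$, composed with an increasing diffeomorphism
$[0,1]\to[0,\ell]$. These diffeomorphisms form a convex set, so only the graph
matters. It is determined by $u=\sin(\theta-\vphi)$ as a function of
$x\in[0,\ell]$, and its curvature is $u'(x)$. Thus $\U_I\simeq H^{-1}(h)$, where
\[
H\colon K\to\R,\qquad H(u)=\int_0^\ell\frac{u}{\sqrt{1-u^2}}\,dx,
\]
and $K$ is the convex set of $C^{r-1}$ functions
$u\colon[0,\ell]\to\sin(I-\vphi)$ with $\abs{u'}<1$, $u(0)=a_0$ and $u(\ell)=a_1$.

A map $\Ss^k\to H^{-1}(h)$ extends to a map $\Dd^{k+1}\to K$, $p\mapsto u_p$.
Choose $\kappa<1$ and $b\in\sin(I-\vphi)$ with $\abs{u_p'}<\kappa$ and $u_p<b$ for
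all $p$. The function
\[
\min\{a_0+\kappa x,\ b,\ a_1+\kappa(\ell-x)\}
\]
has end values $a_0$, $a_1$ and exceeds every $u_p$ on $(0,\ell)$. By compactness,
rounding its corners slightly gives $u^+\in K$ with the same properties. Likewise,
some $u^-\in K$ is smaller than every $u_p$ on $(0,\ell)$. Then $H$ increases
strictly along the broken line in $K$ from $u^-$ through $u_p$ to $u^+$. Taking
$p\in\Ss^k$ shows that $H(u^-)<h<H(u^+)$. So each broken line meets $H^{-1}(h)$ in
exactly one point, which depends continuously on $p$ and equals $u_p$ for
$p\in\Ss^k$. The given map is therefore nullhomotopic in $H^{-1}(h)$, and (T1)
applies to $\U_I$.
\end{proof}

\begin{prop}\label{P:condensed}
If both strings of length $1$ are admissible, then $\U$ is contractible. Otherwise
it is empty.
\end{prop}

\begin{proof}
Suppose that $\U_I\neq\emptyset$. Being open, it contains a curve which is not a
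line segment; let $\theta\in\Om_c$ be its argument. The angle $\vphi=M-\hp$ lies in
$[-\be,\be]$, and $S(\theta-\vphi)$ attains the value $1$. By \eqref{E:Omega},
\eqref{E:varF} and \eqref{E:varf}, $f_+(\vphi)\geq F(\theta,\vphi)>0$. Hence
$M-\hp\in\overline{J_+}$, and similarly $m+\hp\in\overline{J_-}$. So both strings
are admissible, and $I$ contains the interval
\[
I_*=[m_*,M_*]\supset[-\al,\al],\qquad\text{where}\quad
m_*=\sup J_--\hp,\quad M_*=\inf J_++\hp.
\]

Conversely, let both strings be admissible. We claim that every neighborhood of
$I_*$ contains the range of the argument of some condensed curve in $\M$. Granting
this, $\U\neq\emptyset$, and $\U_I\neq\emptyset$ exactly when $I\supset I_*$. Since
$\U_I\cap\U_{I'}=\U_{I\cap I'}$, Lemma~\ref{L:graphs} shows that the nonempty
$\U_I$ form a good cover of $\U$ in which no finite intersection is empty. Its
nerve is a full simplex, so $\U$ is contractible by (T4).

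It remains to prove the claim. If $f_+(-\be)>0$ and $f_-(\be)>0$, then $\theta_0$
satisfies \eqref{E:Omega}, and Proposition~\ref{P:speed} provides the curve.
Otherwise we may assume that $f_+(-\be)\leq0$, because the symmetry
$\theta(t)\mapsto-\theta(1-t)$, $q\mapsto\bar q$ exchanges $f_+(\vphi)$ and
$f_-(-\vphi)$. Then $f_+$ vanishes at $\vphi_0=\inf J_+$ and is positive just to
its right. Since $f_+''(\vphi_0)=-2$, it follows that $f_+'(\vphi_0)>0$.

For $\vphi$ slightly greater than $\vphi_0$, take a smooth $\theta$ which increases
from $-\al$ to $\vphi_+$ and then decreases to $\al$. It is condensed, and
\[
\Delta(\theta)=q-c_+-2e^{i\vphi}=\big(f_+(\vphi)+if_+'(\vphi)\big)e^{i\vphi}.
\]
This vector has an argument which is less than $\vphi_+$ and tends to $M_*$ as
$\vphi$ decreases to $\vphi_0$. If $M_*>-\al$, then \eqref{E:sector} holds for
$\vphi$ close to $\vphi_0$, and Proposition~\ref{P:speed} again provides the curve.
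If not, then $M_*=\al=0$ and $\vphi_0=-\hp$. The second equality above, taken at
$\vphi_0$, then reads $q=f_+'(\vphi_0)>0$, and we use the line segment from $0$
to $q$.
\end{proof}

\section{Topology of the overlap}\label{S:overlap}

\begin{defn}[$N$, $B$, $A$]
Let
\[
N=\{(\theta,\vphi)\in\Theta\times R:\ m<\vphi_-,\ \ \vphi_+<M,\ \
F(\theta,\vphi)>0\},
\]
and let $B\subset\Om_d^\circ$ be the projection of $N$ to $\Theta$. Set
$A_0=\{\theta\in\Om^\circ:\om\leq\pi\}$ and $A=A_0\cup B$.
\end{defn}

By construction,
\begin{equation}\label{E:cover}
A\cup\Om_d^\circ=\Om^\circ\quad\text{and}\quad A\cap\Om_d^\circ=B.
\end{equation}
The set $N$ is open, hence so is $B$. The fibers of $N\to B$ are intervals, by
Remark~\ref{R:interval} applied to
$\Phi(\xi)=\gen{q,\xi}-\int\abs{\dot\theta}\,\abs{\gen{e^{i\theta},\xi}}$. By
Lemma~\ref{L:convex}, $N\to B$ has a section and is a homotopy equivalence.

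\begin{lem}\label{L:thickening}
The set $A$ is open, and the inclusion $\Om_c^\circ\to A$ is a homotopy
equivalence.
\end{lem}

\begin{proof}
Openness needs to be checked only at points $\theta\in A_0$ with $\om=\pi$. There
$\vphi=\frac12(m+M)$ equals both $M-\hp$ and $m+\hp$, so $\vphi\in R$ and
$F(\theta,\vphi)>0$. These two properties of $\frac12(m+M)$ persist near $\theta$.
Thus a nearby function lies in $B$ if it is diffuse, and in $A_0$ if it is not.

Choose a section $\theta\mapsto(\theta,\vphi(\theta))$ of $N\to B$. Define
functions $m',M'$ on $A$ by $(m',M')=(\vphi(\theta)_-,\vphi(\theta)_+)$ on $B$ and
$(m',M')=(m,M)$ on $A_0$. They are continuous, since on $B$ both $m'-m$ and $M-M'$
lie between $0$ and $\om-\pi$. For $\la\in[0,1]$, let $\theta^\la$ be obtained by
truncating the values of $\theta$ to the interval
\[
\big[(1-\la)m+\la m',\ (1-\la)M+\la M'\big]\supset[-\al,\al].
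\]
Truncation is jointly continuous in $\theta\in\Theta$ and the two levels. This
follows from dominated convergence, because $\dot\theta=0$ almost everywhere on
each level set of $\theta$. Moreover, truncation does not decrease
$F(\cdot,\vphi)$. So if $\theta\in B$, then $\theta^\la\in B$ for $\la<1$, while
$\theta^1$ has amplitude $\pi$ and satisfies \eqref{E:Omega}. This defines a
deformation retraction of $A$ onto $A_0$.

Finally, given a map $(\Dd^k,\partial\Dd^k)\to(A_0,\Om_c^\circ)$, replace each
$\theta$ by $(1-\la)\theta+\la\theta_0$. For all small $\la>0$, the resulting
functions are condensed and still lie in the open set $\Om^\circ$. Hence
$\Om_c^\circ\to A_0$ is a weak homotopy equivalence, and (T1) applies to
$\Om_c^\circ\to A$.
\end{proof}

\subsection*{A good cover of $N$}
For $\vphi\in R$, the end values $\pm\al$ of $\theta$ lie between $\vphi_-$ and
$\vphi_+$. Therefore $N$ is covered by the open sets
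\[
N_{s,t}=\{(\theta,\vphi)\in N:\theta(s)<\vphi_-\text{ and }\vphi_+<\theta(t)\}
\qquad(s,t\in(0,1)).
\]
Given a finite nonempty collection of pairs $(s,t)$, mark each $s$ with the sign
$-$ and each $t$ with the sign $+$. If some time receives both signs, the
corresponding intersection is empty. Otherwise we obtain times $t_1<\dots<t_k$ with
signs $\eps_1,\dots,\eps_k$. Merging consecutive equal signs produces a sign string
of length at least $2$, which we call the \emph{type} of the collection.

\begin{lem}\label{L:good}
The intersection of the $N_{s,t}$ over a collection of type $\sig$ is contractible
if $\sig$ is admissible, and empty otherwise.
\end{lem}

\begin{proof}
The intersection consists of all $(\theta,\vphi)\in\Theta\times R$ such that
$F(\theta,\vphi)>0$ and $\eps_j(\theta(t_j)-\vphi)>\hp$ for $j=1,\dots,k$. Set
$t_0=0$ and $t_{k+1}=1$. For $\la\in[0,1]$, replace $\theta$ on each interval
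$[t_j,t_j+\la(t_{j+1}-t_j)]$ by the affine function with the same end values. This
replaces $\dot\theta$ by its average on these intervals, so it is continuous in
$(\theta,\la)$. It preserves the values $\theta(t_j)$, and by \eqref{E:varF} it
does not decrease $F$. The intersection thus deformation retracts onto its subset
where $\theta$ is affine on each $[t_j,t_{j+1}]$.

In the coordinates $\vphi$ and $u_j=S(\theta(t_j)-\vphi)$, this subset is
\[
\big\{(\vphi,u)\in R\times\R^k:\ \eps_ju_j>1\text{ for all }j,\ \
\operatorname{Var}(a_0,u_1,\dots,u_k,a_1)<\gen{q,e^{i\vphi}}\big\}.
\]
It is open, and its fibers over $R$ are convex. Truncation to $[-1,1]$ shows that
the variation here is at least $\operatorname{Var}(a_0,\eps_1,\dots,\eps_k,a_1)$,
and this bound is approached as $u_j\to\eps_j$ for all $j$. By \eqref{E:varf}, the
fiber over $\vphi$ is nonempty exactly when $f_\sig(\vphi)>0$. By
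Lemma~\ref{L:convex}, the intersection is homotopy equivalent to the interval
$J_\sig$.
\end{proof}

\subsection*{Comparison with polynomials}

\begin{prop}\label{P:overlap}
Suppose that some string is admissible, and let $n$ be the greatest length of such
a string. If $n=1$, then $B=\emptyset$. If $n\geq2$, then $B\simeq\Ss^{n-2}$ when
both strings of length $n$ are admissible, and $B$ is contractible when only one
is.
\end{prop}

\begin{proof}
For $n=1$, every $N_{s,t}$ is empty by Lemma~\ref{L:good}. Let $n\geq2$. If both
strings of length $n$ are admissible, let $P$ be the space of real polynomials of
degree at most $n-1$. If only $\tau$ is, let $P$ be the open half-space of those in
which the coefficient of $x^{n-1}$ has the sign $\tau(n)$. Let $Y\subset P$ consist
of the polynomials which take both signs on $(0,1)$. The convex open sets
\[
Y_{s,t}=\{p\in P:p(s)<0<p(t)\}\qquad(s,t\in(0,1))
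\]
form a good cover of $Y$. We claim that it has the same nerve as the cover
$(N_{s,t})$ of $N$.

Again an intersection is empty if some time receives both signs. Consider then a
collection of type $\sig$, and let $l=\abs\sig$. A polynomial $p\in P$ with
$\eps_jp(t_j)>0$ for all $j$ has at least $l-1$ roots in $(t_1,t_k)$, so $l\leq n$.
If $l=n$, it has no other roots, and its coefficient of $x^{n-1}$ has the sign
$\sig(n)$. Hence $\sig$ is admissible, by Lemma~\ref{L:regions}\,(a) and the
definition of $P$. Conversely, let $\sig$ be admissible. Choose points
$x_1,\dots,x_{l-1}$, one in each interval $(t_j,t_{j+1})$ with
$\eps_j\neq\eps_{j+1}$. The polynomial $\sig(l)\prod_\nu(x-x_\nu)$ has the sign
$\eps_j$ at each $t_j$. It lies in $P$ if $l=n$, and if $l<n$ it can be moved into
$P$ by adding a small multiple of $x^{n-1}$. In view of Lemma~\ref{L:good}, this
proves the claim.

By (T4), $B\simeq N\simeq Y$. Now forget the constant term of the polynomials in
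$Y$. Given $p$ with $p(0)=0$, the constants $c$ for which $p+c$ takes both signs on
$(0,1)$ form an interval, which is nonempty exactly when $p\neq0$. By
Lemma~\ref{L:convex}, $Y$ is homotopy equivalent to $\R^{n-1}\smallsetminus\{0\}$
in the first case, and to an open half-space of $\R^{n-1}$ in the second.
\end{proof}

\section{Homeomorphism class of $\M(Q)$}\label{S:final}

\begin{thm}\label{T:main}
If $q\in T_n$ for some $n\geq1$, then $\M(Q)\approx\E\times\Ss^{n-1}$. Otherwise
$\M(Q)\approx\E$.
\end{thm}

\begin{proof}
By (T3), it is enough to determine the homotopy type of $\M$.
Proposition~\ref{P:speed} and Lemmas \ref{L:endpoints} and \ref{L:thickening} show
that the maps of pairs
\begin{equation}\label{E:pairs}
(\M^*,\U^*)\longrightarrow(\Om,\Om_c)\longleftarrow(\Om^\circ,\Om_c^\circ)
\longrightarrow(\Om^\circ,A)
\end{equation}
are homotopy equivalences on both terms. By Lemmas \ref{L:diffuse} and
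\ref{L:endpoints}, $\Om_d^\circ$ is contractible.

Suppose first that some string of length $1$ is not admissible. Then $q$ lies in no
$T_n$, by Lemma~\ref{L:regions}\,(a). By Proposition~\ref{P:condensed}, $\U$ is
empty, hence so is $A$. Thus $\M=\M^*\simeq\Om^\circ=\Om_d^\circ$ is contractible.

Now suppose that both strings of length $1$ are admissible, so that $\U$ is
contractible. Then
\[
\M\ \simeq\ \M\cone\U\ \simeq\ \M^*\cone\U^*\ \simeq\ \Om^\circ\cone A
\ \simeq\ \Om_d^\circ\cone B\ \simeq\ \Sigma B.
\]
The second and fourth equivalences are \eqref{E:excision}, applied to
$\M=\U\cup\M^*$ and to \eqref{E:cover}. The third comes from \eqref{E:pairs}. By
Proposition~\ref{P:overlap}, $\Sigma B\simeq\Ss^{n-1}$ if $q\in T_n$, and
$\Sigma B$ is contractible if $q$ lies in no $T_n$.
\end{proof}

\begin{proof}[Proof of the theorem in the introduction]
Parts (a) and (b) follow from Theorem~\ref{T:main} and
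Lemma~\ref{L:regions}\,(c). Theorem~\ref{T:main} also shows that the homeomorphism
class of $\M(Q)$ depends only on the set of admissible strings. Since our rotation
turns $1+z$ into a positive real number, part (c) follows from
Lemma~\ref{L:regions}\,(b).
\end{proof}

\end{document}
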